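\documentclass[a4paper,UKenglish,numberwithinsect,cleveref]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\usepackage{amsmath,amssymb}
\usepackage{booktabs}

\newcommand{\Oh}{\ensuremath{\mathcal{O}}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}

\title{Exploiting Exceptional Groups in Lower Bounds for Maximal Cliques of \texorpdfstring{$c$}{c}-Closed Graphs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Lower Bounds for Maximal Cliques of \texorpdfstring{$c$}{c}-Closed Graphs}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Mathematics of computing~Extremal graph theory}
\keywords{triadic closure, maximal cliques, Cayley graphs, exceptional groups}

\begin{document}

\maketitle

\begin{abstract}
In a $c$-closed graph, any two nonadjacent vertices have fewer than $c$ common neighbors. Fox et al.~[SIAM~J.~Comput.~'20] proved that, for fixed~$c$, such a graph has $\Oh(n^{2-2^{1-c}})$ maximal cliques. They gave examples with $\Omega(n^{3/2})$ maximal cliques and asked for the true exponent. We construct $c$-closed graphs with $\Omega(n^{65/36-\Oh(1/c)})$ maximal cliques. Our exponent exceeds~$1.8$ for large~$c$, and for $c\ge 43$ it exceeds~$7/4$, the upper bound for $c=3$. The graphs are random induced subgraphs of a Cayley graph that comes from the $56$-dimensional module of the group~$E_7$. We also give explicit $3$-closed graphs with $\Omega(n^{5/3})$ maximal cliques and $4$-closed graphs with $\Omega(n^{7/4})$ maximal cliques. The exact exponents remain open.
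\end{abstract}

\section{Introduction}

A structural graph parameter often becomes useful through a counting theorem. If graphs with a small parameter value contain few objects of some kind, then an algorithm can list all of them, and a kernelization can charge the vertices of a reduced instance to them. The exponent in the counting theorem then reappears in running times and kernel sizes, so one wants to know whether it is the right one.

We study this question for the parameter that Fox et al.~\cite{FRSWW20} proposed as a deterministic model of triadic closure in social networks.

\begin{definition}[\cite{FRSWW20}]
Two distinct nonadjacent vertices with at least $c$ common neighbors form a \emph{bad pair}. A graph without bad pairs is \emph{$c$-closed}.
\end{definition}

Koana, Komusiewicz, and Sommer~\cite{KKS22} showed that this parameter yields kernels for \textsc{Dominating Set}, \textsc{Induced Matching}, and \textsc{Irredundant Set}, and they suggested it as a standard secondary parameter alongside maximum degree and degeneracy. The result that started this line of work is a counting theorem. Let $F(n,c)$ be the largest number of maximal cliques in a $c$-closed graph on $n$ vertices, and let
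\[
  \eta_c:=\limsup_{n\to\infty}\frac{\log F(n,c)}{\log n}.
\]
Fox et al.\ proved that $F(n,c)\le\min\{3^{(c-1)/3}n^2,\ 4^{(c+4)(c-1)/2}n^{2-2^{1-c}}\}$. Together with their lower bound, this gives\footnote{In the arXiv version of~\cite{FRSWW20}, the numerical examples that follow this theorem are shifted by one in~$c$. We use the theorem itself, which gives $\eta_2\le 3/2$ and $\eta_3\le 7/4$.}
\begin{equation}\label{eq:known}
  3/2\ \le\ \eta_c\ \le\ 2-2^{1-c}\qquad\text{for all } c\ge 2.
\end{equation}
Determining $\eta_c$ is the first open problem in their list. We are not aware of a published improvement of either bound for any~$c$.

\begin{table}[t]
  \caption{Bounds on the exponent $\eta_c$. Decimals are rounded down.}
  \label{tab:bounds}
  \centering
  \begin{tabular}{lccc}
    \toprule
    $c$ & lower bound~\cite{FRSWW20} & lower bound (this work) & upper bound~\cite{FRSWW20}\\
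    \midrule
    $3$ & $3/2$ & $5/3$ & $7/4$\\
    $4$ & $3/2$ & $7/4$ & $15/8$\\
    $43$ & $3/2$ & $1.7506$ & $2-2^{-42}$\\
    $100$ & $3/2$ & $1.7829$ & $2-2^{-99}$\\
    $399$ & $3/2$ & $1.8000$ & $2-2^{-398}$\\
    $\to\infty$ & $3/2$ & $65/36=1.8055\ldots$ & $2$\\
    \bottomrule
  \end{tabular}
\end{table}

The lower bound in~\eqref{eq:known} has a short proof. The point-line incidence graph of a projective plane of order~$q$ has $\Theta(q^2)$ vertices and $\Theta(q^3)$ edges. Any two of its vertices have at most one common neighbor, and it has no triangles, so every edge is a maximal clique. This gives the following.

\begin{proposition}[\cite{EHSS11}]
$F(n,2)=\Omega(n^{3/2})$.
\end{proposition}

To see what a better construction has to achieve, read the upper bound informally as the sum $1+\frac12+\frac14+\frac18+\cdots$. There are $n$ choices for the first vertex of a clique. Closure limits the useful degree to about~$n^{1/2}$. Every neighborhood is again closed, so there are about $n^{1/4}$ choices for the third vertex, then $n^{1/8}$ for the fourth, and so on. The projective plane realizes the first two terms. To get past~$7/4$, the fourth term must contribute. Triangles then have to extend to $4$-cliques in polynomially many ways, although every nonadjacent pair has only a bounded number of common neighbors.

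We show that this can happen. Our main result (\cref{thm:main} in \cref{sec:large}) is that
\[
  \eta_c\ \ge\ \frac{65}{36}-\frac{79}{36(c-3)}\qquad\text{for all } c\ge 5.
\]
The limit $65/36$ arises as $1+\frac{18}{36}+\frac{8}{36}+\frac{3}{36}$. It follows that $\eta_{43}>7/4\ge\eta_3$, so the exponent still grows after $c=3$. It also follows that no algorithm can list all maximal cliques of a $c$-closed graph one by one in $f(c)\cdot n^{1.8}$ time, for any function~$f$, however the input is represented.

The proof has two parts. In \cref{sec:sampling}, we show that it suffices to find a host graph in which nonadjacent pairs may have many common neighbors, provided that the host has correspondingly many cliques. In \cref{sec:large}, we build such a host from the group $E_7(q)$. In \cref{sec:small}, we turn to small closure and give explicit graphs which show $\eta_3\ge 5/3$ and $\eta_4\ge 7/4$. Thus, we improve the lower bound in~\eqref{eq:known} for every $c\ge 3$; see \cref{tab:bounds}. We do not determine $\eta_c$ for any $c\ge 3$.

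\paragraph*{Further Related Work}
The case $c=2$ was settled by Eschen et al.~\cite{EHSS11}. The counting theorem of Fox et al.\ has been extended to several relaxations of cliques~\cite{BHJRS22,KKS20a}, and it enters the size bounds of kernels for weakly closed graphs~\cite{KKS21}. Kanesh et al.~\cite{KMRSS23} continued the study of domination problems in $c$-closed graphs. Loh et al.~\cite{LTTZ18} gave upper bounds on the number of cliques in $K_r$-free graphs without an induced~$K_{s,t}$. Taking a random induced subgraph of an algebraic host is a familiar technique from Ramsey theory; see, for example,~\cite{MV24}. The geometry in \cref{sec:large} goes back to Freudenthal~\cite{Fre54} and has been studied in depth by Cooperstein~\cite{Coo95} and by Landsberg and Manivel~\cite{LM01}. The ten-dimensional quadrics that govern our construction are described, for instance, in~\cite{CMP08}. Our contribution is the use of this geometry for $c$-closed graphs.

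\section{Preliminaries}

All graphs are finite and simple. An \emph{$r$-clique} is a set of $r$ pairwise adjacent vertices. A \emph{common neighbor} of a vertex set~$K$ is a vertex outside~$K$ that is adjacent to all of~$K$. Hence, a clique is maximal if and only if it has no common neighbor. We write $\Gamma[R]$ for the subgraph of~$\Gamma$ induced by~$R$. Constants in asymptotic notation may depend on~$c$.

We will use two simple observations.

\begin{observation}\label{obs:delete}
Deleting all vertices that belong to a bad pair leaves a $c$-closed graph.
\end{observation}

Adding isolated vertices preserves $c$-closure, so $F(n,c)$ is nondecreasing in~$n$. It is also nondecreasing in~$c$. The first of these facts gives the following.

\begin{observation}\label{obs:sequence}
Let $n_1<n_2<\cdots$ be integers with $n_{i+1}=\Oh(n_i)$. If $F(n_i,c)=\Omega(n_i^{\eta})$, then $F(n,c)=\Omega(n^{\eta})$.
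\end{observation}

By Bertrand's postulate, it therefore suffices to construct one graph of suitable size for each large prime~$q$.

\section{On Sampling \texorpdfstring{$c$}{c}-Closed Subgraphs}
\label{sec:sampling}

Suppose that nonadjacent vertices of a graph have at most $d$ common neighbors. If we keep each vertex with probability slightly below~$1/d$, then bad pairs become rare. The following lemma states how many maximal cliques we get in this way.

\begin{lemma}\label{lem:sampling}
Let $c>r\ge 2$ and $d\ge 1$. Let $\Gamma$ be a graph on $N$ vertices and let $\cK$ be a nonempty family of $r$-cliques of~$\Gamma$ such that
\begin{enumerate}
  \item any two distinct nonadjacent vertices have at most $d$ common neighbors, and
  \item every $K\in\cK$ has at most $d$ common neighbors.
\end{enumerate}
Let $0<\theta\le 1/4$ satisfy $4rN\theta^{c-r+2}\le d$, and let $p:=\theta/d$. Then, $\Gamma$ has a $c$-closed induced subgraph with at most $r+4pN$ vertices and at least $p^r|\cK|/4$ maximal cliques of size~$r$.
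\end{lemma}

\begin{proof}
Let $R$ contain each vertex independently with probability~$p$. Call $K\in\cK$ \emph{lucky} if $K\subseteq R$ and
\begin{enumerate}
  \item[(a)] no common neighbor of $K$ is in $R$,
  \item[(b)] $|R|\le r+4pN$, and
  \item[(c)] no vertex of $K$ belongs to a bad pair of $\Gamma[R]$.
\end{enumerate}
Fix $K$ and condition on $K\subseteq R$. The vertices outside~$K$ are still chosen independently with probability~$p$. Condition~(a) fails with probability at most $dp=\theta\le 1/4$. Condition~(b) fails with probability at most $1/4$ by Markov's inequality.

For~(c), let $v\in K$ and let $u\ne v$ be nonadjacent to~$v$. Then $u\notin K$, and at most $r-1$ common neighbors of $u$ and~$v$ lie in~$K$. For $\{u,v\}$ to be a bad pair of $\Gamma[R]$, the set~$R$ must contain $u$ and at least $c-r+1$ common neighbors outside~$K$. This has probability at most $p(dp)^{c-r+1}=\theta^{c-r+2}/d$. There are at most $rN$ such pairs, so (c) fails with probability at most~$1/4$.

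Hence, $K$ is lucky with probability at least $p^r/4$, and some choice of~$R$ has at least $p^r|\cK|/4$ lucky cliques. This number is positive, so $R$ satisfies~(b). Delete from $\Gamma[R]$ all vertices in bad pairs. The resulting graph is $c$-closed by \cref{obs:delete}. It contains every lucky clique by~(c), and these cliques are maximal by~(a).
\end{proof}

\section{Large Closure}
\label{sec:large}

In this section, $q$ is a sufficiently large prime and $\FF:=\FF_q$. We construct a host graph for \cref{lem:sampling} with
\[
  r=4,\qquad N=q^{46},\qquad d=\Oh(q^{10}),\qquad |\cK|=\Omega(q^{105}).
\]
Sampling then leaves about $q^{46-10}=q^{36}$ vertices and $q^{105-40}=q^{65}$ maximal cliques.

The construction is outlined as follows. We start with the set~$S$ of highest weight vectors in the $56$-dimensional module~$V$ of~$E_7(q)$. A vector outside $S\cup\{0\}$ is a sum of two elements of~$S$ in at most two ways, unless it lies in a certain $45$-dimensional set, where there may be $\Oh(q^{10})$ ways (\cref{lem:sums}). On the other hand, $S\cup\{0\}$ contains many $3$-dimensional subspaces, and these yield $4$-cliques in the Cayley graph of~$S$ (\cref{lem:frames}). This Cayley graph has too many vertices. We thus pass to a quotient of~$V$ by a $10$-dimensional subspace, chosen such that the bound $\Oh(q^{10})$ is preserved (\cref{lem:projection}).

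\subsection{The 56-Dimensional Module}

We first list the standard facts that we use. Let $\Phi$ be the root system of type~$E_7$, with $(\alpha,\alpha)=2$ for all $\alpha\in\Phi$. The simple roots $\alpha_1,\alpha_3,\alpha_4,\alpha_5,\alpha_6,\alpha_7$ form a path in the Dynkin diagram, and $\alpha_2$ is attached to~$\alpha_4$. Let $\omega_1,\dots,\omega_7$ be the fundamental weights, let $W$ be the Weyl group, and let $\Lambda:=W\omega_7$. The \emph{height} $\hgt(\beta)$ of an integer combination~$\beta$ of simple roots is the sum of its coefficients. The following facts can be read off from~\cite[Plate~VI]{Bou02}.

\begin{description}
  \item[(R1)] We have $|\Lambda|=56$ and $\Lambda=-\Lambda$. For fixed $\lambda\in\Lambda$, the product $(\lambda,\mu)$ equals $\frac32$, $\frac12$, $-\frac12$, $-\frac32$ for exactly $1$, $27$, $27$, $1$ weights $\mu\in\Lambda$, respectively. If $(\lambda,\mu)=\frac12$, then $\lambda-\mu\in\Phi$. If $(\lambda,\mu)=-\frac12$, then $\lambda+\mu\in\Phi$.
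  \item[(R2)] For $\lambda\in\Lambda$ and $\alpha\in\Phi$, we have $(\lambda,\alpha)\in\{-1,0,1\}$. Moreover, $\lambda+\alpha\in\Lambda$ if and only if $(\lambda,\alpha)=-1$.
  \item[(R3)] The group $W$ is transitive on~$\Phi$. For $\alpha\in\Phi$, exactly $12$ weights $\lambda\in\Lambda$ have $(\lambda,\alpha)=1$, and exactly $33$ roots~$\beta$ have $(\beta,\alpha)<0$.
  \item[(R4)] The highest root with $\alpha_5$-coefficient~$1$ is $\alpha_1+\alpha_2+2\alpha_3+2\alpha_4+\alpha_5+\alpha_6+\alpha_7$. It has height~$9$.
\end{description}

Let $V$ be the vector space over~$\FF$ with basis $(v_\lambda)_{\lambda\in\Lambda}$. For $\mu\in\Phi\cup\Lambda$, let $h_\mu$ be the diagonal map $v_\lambda\mapsto(\mu,\lambda)v_\lambda$. For the next facts, we refer to~\cite{Car72,Ste16} on Chevalley groups and to~\cite{Coo95} on this module.

\begin{description}
  \item[(G1)] There are integer matrices $e_\alpha$, $\alpha\in\Phi$, independent of~$q$, with $e_\alpha v_\lambda=\pm v_{\lambda+\alpha}$ if $\lambda+\alpha\in\Lambda$ and $e_\alpha v_\lambda=0$ otherwise, and with $[e_\alpha,e_{-\alpha}]=h_\alpha$. The maps $e_\alpha$ and~$h_\alpha$ span a Lie algebra~$\fg$. The maps $x_\alpha(t):=1+te_\alpha$, $t\in\FF$, generate the group $\GG=E_7(q)$, which normalizes~$\fg$.
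  \item[(G2)] There is an alternating bilinear form on~$V$, invariant under $\GG$ and~$\fg$, such that $\langle v_\lambda,v_\mu\rangle\ne0$ if and only if $\mu=-\lambda$.
  \item[(G3)] The maps $v_\lambda\mapsto t^{(\lambda,\alpha)}v_\lambda$ with $\alpha\in\Phi$ and $t\in\FF^*$ generate a subgroup $T\le\GG$. For each $w\in W$, some $n_w\in\GG$ maps every $v_\lambda$ to~$\pm v_{w\lambda}$. Let $U$ be generated by the $x_\beta(t)$ with $\beta>0$. For any prescribed order of the positive roots, every element of~$U$ is a product $\prod_{\beta>0}x_\beta(t_\beta)$ in this order. Finally, $\GG=\bigcup_{w\in W}Un_wTU$ (Bruhat decomposition).
  \item[(G4)] Let $w$ be the reflection in~$\alpha_5$. A subgroup that contains $TU$ but not~$n_w$ lies in the maximal parabolic subgroup of type $A_4\times A_2$. Its index is therefore at least $q^{63-10-3}=q^{50}$.
\end{description}

The statements in the rest of this subsection and in \cref{sec:counts} are essentially classical. We include proofs because we need the counts over~$\FF$.

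By (R3), we have $\tr(e_\alpha e_{-\alpha})=12$ and $\tr(h_\alpha h_\alpha)=24$. Since $W$ acts irreducibly, the latter gives $\tr(h_\mu h_{\mu'})=12(\mu,\mu')$ for all $\mu,\mu'$. All other products of two spanning elements of~$\fg$ have trace zero. The Cartan matrix has determinant~$2$, so the trace form is nondegenerate on~$\fg$, and $h_\lambda\in\fg$ for $\lambda\in\Lambda$. We may thus define \emph{Freudenthal's product} $x\times y\in\fg$ of $x,y\in V$ by
\[
  \tr\big((x\times y)X\big)=\langle Xx,y\rangle\qquad\text{for all }X\in\fg.
\]
By (G2), this product is bilinear and symmetric, and $gx\times gy=g(x\times y)g^{-1}$ for $g\in\GG$.

\begin{lemma}\label{lem:product}
Let $\lambda,\mu\in\Lambda$. If $(\lambda,\mu)>0$, then $v_\lambda\times v_\mu=0$. If $(\lambda,\mu)=-\frac12$, then $v_\lambda\times v_\mu$ is a nonzero multiple of~$e_{\lambda+\mu}$. If $\mu=-\lambda$, then it is a nonzero multiple of~$h_\lambda$.
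\end{lemma}

\begin{proof}
We have $\langle e_\beta v_\lambda,v_\mu\rangle\ne0$ if and only if $\beta=-(\lambda+\mu)$. Moreover, $\langle h_\beta v_\lambda,v_\mu\rangle=(\beta,\lambda)\langle v_\lambda,v_\mu\rangle$, which vanishes unless $\mu=-\lambda$. By (R1), $\lambda+\mu$ is a root exactly when $(\lambda,\mu)=-\frac12$. Comparing with the values of the trace form gives the claim.
\end{proof}

Let $S:=\GG v_{\omega_7}$. By (G3), $S$ contains every $v_\lambda$ and is closed under multiplication by~$\FF^*$. In particular, $S=-S$. By \cref{lem:product}, we have $s\times s=0$ for all $s\in S$.

\begin{lemma}\label{lem:cells}
For $\nu\in\Lambda$, let $S_\nu:=\{u(av_\nu)\mid u\in U,\ a\in\FF^*\}$. Then, $S=\bigcup_{\nu\in\Lambda}S_\nu$ and $|S_\nu|\le q^{1+\hgt(\omega_7-\nu)}$. Moreover, every pair in $S\times S$ has the form $(gv_{\omega_7},g(av_\nu))$ for some $g\in\GG$, $a\in\FF^*$, and $\nu\in\Lambda$.
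\end{lemma}

\begin{proof}
The group $U$ fixes $v_{\omega_7}$, and $T$ scales it. Hence, the first claim follows from the Bruhat decomposition. For the last claim, we first move the first vector to~$v_{\omega_7}$ and then apply an element of~$U$.

For the size bound, let $\ell(\nu)$ be the number of positive roots~$\beta$ with $(\nu,\beta)=-1$. For all other positive roots, $x_\beta(t)$ fixes~$v_\nu$. Placing these factors last in (G3) gives $|S_\nu|\le q^{1+\ell(\nu)}$. By (R1) and (R2), exactly $27$ positive roots are not orthogonal to~$\nu$. Let $\rho$ be half the sum of the positive roots. Then, $2(\nu,\rho)=27-2\ell(\nu)$. Since $\ell(\omega_7)=0$, we obtain $\ell(\nu)=(\omega_7-\nu,\rho)=\hgt(\omega_7-\nu)$.
\end{proof}

\subsection{Counting Sums and Subspaces}
\label{sec:counts}

For $\alpha\in\Phi$, let $M_\alpha$ be the image of~$e_\alpha$. It is spanned by the twelve vectors $v_\lambda$ with $(\lambda,\alpha)=1$. Let
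\[
  Z:=\bigcup_{g\in\GG}\ \bigcup_{\alpha\in\Phi}gM_\alpha .
\]
Note that $Z$ is closed under scalar multiplication and contains $S\cup\{0\}$. A \emph{decomposition} of $y\in V$ is a pair $(s,s')\in S\times S$ with $s+s'=y$.

\begin{lemma}\label{lem:sums}
Let $y\in V\setminus(S\cup\{0\})$. Then, $y$ has at most $2q^{10}$ decompositions. If $y\notin Z$, then $y$ has at most two decompositions.
\end{lemma}

\begin{proof}
Let $(s,s')$ be a decomposition of~$y$. By \cref{lem:cells}, we have $(s,s')=(gv_\lambda,g(av_\nu))$ with $\lambda=\omega_7$. If $\nu=\lambda$, then $y$ is a multiple of~$s$. If $(\lambda,\nu)=\frac12$, then $y=g\,x_{\nu-\lambda}(\pm a)\,v_\lambda\in S$. Both cases contradict the choice of~$y$. Since $y\times y=2\,(s\times s')$, \cref{lem:product} leaves two possibilities.
\begin{enumerate}
  \item[(1)] We have $\nu=-\lambda$, and $y\times y$ is a nonzero multiple of $gh_\lambda g^{-1}$. By (R1), this map is invertible, and its only one-dimensional eigenspaces are $\FF s$ and~$\FF s'$.
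  \item[(2)] The vector $\alpha:=\lambda+\nu$ is a root, and $y\times y$ is a nonzero multiple of $ge_\alpha g^{-1}$. This map is nilpotent. Its image $gM_\alpha$ contains $s$ and~$s'$ because $(\lambda,\alpha)=(\nu,\alpha)=1$. In particular, $y\in Z$.
\end{enumerate}
The map $y\times y$ depends only on~$y$, so all decompositions of~$y$ are of the same type. For type~(1), the vector~$y$ determines the two lines $\FF s$ and~$\FF s'$. Thus, the only decompositions are $(s,s')$ and $(s',s)$.

For type~(2), we may apply~$g^{-1}$ and assume that $y\times y$ is a nonzero multiple of~$e_\alpha$. Then, both parts of every decomposition of~$y$ lie in~$M_\alpha$. Consider the symmetric bilinear form $b(x,x'):=\tr((x\times x')e_{-\alpha})$. We have $b(y,y)\ne0$, and $b(s,s)=0$ for all $s\in S$. Write a decomposition as $(y/2+z,\ y/2-z)$ with $z\in M_\alpha$. It follows that
\[
  b(y,z)=0\qquad\text{and}\qquad b(z,z)+b(y,y)/4=0.
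\]
The first equation restricts $z$ to an $11$-dimensional subspace of~$M_\alpha$. On this subspace, the left side of the second equation is a nonzero polynomial of degree at most two. Hence, it has at most $2q^{10}$ zeros.
\end{proof}

Next, we describe the source of the $4$-cliques. Let
\[
  \lambda_1:=\omega_7,\qquad\lambda_2:=\lambda_1-\alpha_7,\qquad\lambda_3:=\lambda_2-\alpha_6 .
\]
These weights lie in~$\Lambda$, have pairwise product~$\frac12$, and sum to~$\omega_5$. Let $E$ be the span of $v_{\lambda_1},v_{\lambda_2},v_{\lambda_3}$. A \emph{frame} is an ordered basis of a subspace $gE$ with $g\in\GG$.

\begin{lemma}\label{lem:frames}
There are at least $q^{59}/4$ frames. Every frame $(s_1,s_2,s_3)$ has the following properties.
\begin{enumerate}
  \item The vectors $s_i$ and $s_i-s_j$, $i\ne j$, lie in~$S$.
  \item At most $56q^{10}$ vectors $s\in S$ satisfy $s\times s_i=0$ for all $i\in\{1,2,3\}$.
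\end{enumerate}
\end{lemma}

\begin{proof}
For $\nu\in\Lambda$, the product $(\nu,\omega_5)=\sum_i(\nu,\lambda_i)$ equals $\frac52$ if $\nu\in\{\lambda_1,\lambda_2,\lambda_3\}$, and it is at most $\frac32$ otherwise. Adding a positive root does not decrease the product with~$\omega_5$. Hence, $TU$ stabilizes~$E$. The reflection in~$\alpha_5$ maps $\lambda_3$ to $\lambda_3-\alpha_5$, so it does not preserve $\{\lambda_1,\lambda_2,\lambda_3\}$. By (G4), there are at least $q^{50}$ subspaces~$gE$. Each has at least $q^9/4$ ordered bases.

For the two properties, we may assume that the frame is a basis of~$E$. The maps $x_{\pm\alpha_6}(t)$ and $x_{\pm\alpha_7}(t)$ stabilize~$E$ and act on it as elementary matrices that generate $\mathrm{SL}(E)$. Hence, $E\setminus\{0\}\subseteq S$, which is the first property.

Now, let $s\in S_\nu$ satisfy $s\times x=0$ for all $x\in E$. Since $U$ stabilizes~$E$, we also have $v_\nu\times x=0$ for all $x\in E$. By \cref{lem:product}, this means that $(\nu,\lambda_i)>0$ for all~$i$. If $\nu\in\{\lambda_1,\lambda_2,\lambda_3\}$, then $\hgt(\omega_7-\nu)\le2$. Otherwise, $(\nu,\lambda_i)=\frac12$ for all~$i$. Then $\omega_7-\nu$ is a root, and its $\alpha_5$-coefficient is $(\omega_7-\nu,\omega_5)=\frac52-\frac32=1$. By (R4), its height is at most~$9$. In both cases, \cref{lem:cells} gives $|S_\nu|\le q^{10}$. Summing over $\nu\in\Lambda$ proves the second property.
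\end{proof}

\subsection{A Smaller Vertex Set}

The set $Z$ has dimension at most~$45$. We use this to map $V$ onto a $46$-dimensional space such that every fiber meets $Z$ in a bounded number of points.

\begin{lemma}\label{lem:projection}
There is a constant~$D$ such that, for every sufficiently large prime~$q$, some surjective linear map $\pi\colon V\to\FF^{46}$ has at most $D$ points of~$Z$ in each fiber. Moreover, $Z\cap\ker\pi=\{0\}$.
\end{lemma}

\begin{proof}
We first parametrize~$Z$. By (R2), the map $x_\beta(t)$ stabilizes $M_\alpha$ whenever $(\beta,\alpha)\ge0$. In particular, $TU$ stabilizes $M_{\tilde\alpha}$, where $\tilde\alpha$ is the highest root. Since $n_wM_{\tilde\alpha}=M_{w\tilde\alpha}$ and $W$ is transitive on~$\Phi$, the Bruhat decomposition gives $Z=\bigcup_{\alpha\in\Phi}UM_\alpha$. Placing the factors with $(\beta,\alpha)\ge0$ last in (G3), we see that every element of $UM_\alpha$ has the form
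\[
  \Big(\prod_{\beta>0,\ (\beta,\alpha)<0}x_\beta(t_\beta)\Big)\,m\qquad\text{with }t_\beta\in\FF\text{ and }m\in M_\alpha .
\]
By (R3), this expression has at most $33+12=45$ parameters. Thus, there are polynomial maps $\varphi_\alpha$ in $45$ variables, with integer coefficients independent of~$q$, such that $Z=\bigcup_{\alpha}\varphi_\alpha(\FF^{45})$.

Let $I\subseteq\mathbb{Q}[X_1,\dots,X_{56}]$ be the ideal of all polynomials~$P$ such that $P\circ\varphi_\alpha$ is the zero polynomial for every~$\alpha$. The ring $\mathbb{Q}[X_1,\dots,X_{56}]/I$ has dimension at most~$45$. By Noether normalization over the infinite field~$\mathbb{Q}$~\cite[Theorem~13.3]{Eis95}, it is integral over a subring generated by at most $45$ linear forms. After adding further forms and clearing denominators, it is integral over the subring generated by $46$ linearly independent forms $L_1,\dots,L_{46}$ with integer coefficients. Hence, for each $j$ there is a rational polynomial~$P_j$, monic in its first variable, with $P_j(X_j,L_1,\dots,L_{46})\in I$. Let $D$ be the product of the degrees of $P_1,\dots,P_{56}$ in their first variables.

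For large~$q$, the forms $L_i$ remain independent modulo~$q$, and $q$ divides no denominator of any~$P_j$. Let $\pi:=(L_1,\dots,L_{46})$. The identities that define~$I$ remain valid modulo~$q$, so $P_j(z_j,\pi(z))=0$ for all $z\in Z$ and all~$j$. Therefore, $\pi(z)$ leaves at most $D$ possibilities for~$z$. Finally, a nonzero vector in $Z\cap\ker\pi$ would give $q$ points of~$Z$ in one fiber, which is impossible for $q>D$.
\end{proof}

We fix such a map~$\pi$ and set $C:=2D+2$. Call a pair $(s,s')\in S\times S$ \emph{long} if $s+s'\notin S\cup\{0\}$.

\begin{lemma}\label{lem:long}
For every $a\in\FF^{46}$, at most $Cq^{10}$ long pairs $(s,s')$ satisfy $\pi(s+s')=a$.
\end{lemma}

\begin{proof}
The fiber $\pi^{-1}(a)$ has $q^{10}$ elements, and at most $D$ of them lie in~$Z$. By \cref{lem:sums}, the elements outside~$Z$ account for at most $2q^{10}$ long pairs, and those in~$Z$ account for at most $2Dq^{10}$.
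\end{proof}

\subsection{The Host Graph}

Let $\Gamma$ be the graph on $\FF^{46}$ in which $x$ and~$x'$ are adjacent if $x-x'\in\pi(S)$. This is a simple graph because $S=-S$ and, by \cref{lem:projection}, $0\notin\pi(S)$.

\begin{lemma}\label{lem:host}
Let $d:=(3C+56)q^{10}$. Any two distinct nonadjacent vertices of~$\Gamma$ have at most $d$ common neighbors. Moreover, $\Gamma$ contains at least $q^{105}/192$ cliques of size four that have at most $d$ common neighbors each.
\end{lemma}

\begin{proof}
Let $x\ne x'$ be nonadjacent. A common neighbor has the form $x+\pi(s)$, where $s\in S$ and $\pi(s+s')=x'-x$ for some $s'\in S$. Since $x'-x\notin\pi(S)\cup\{0\}$, the pair $(s,s')$ is long. By \cref{lem:long}, there are at most $Cq^{10}$ common neighbors.

We now construct the cliques. Call $s\in S$ \emph{ambiguous} if $\pi(s)=\pi(s')$ for some $s'\in S\setminus\{s\}$. In this case, $s-s'$ is a nonzero vector in $\ker\pi$, so it is not in~$Z$ and the pair $(s,-s')$ is long. By \cref{lem:long} with $a=0$, at most $Cq^{10}$ vectors are ambiguous. Call a frame \emph{good} if none of its entries is ambiguous. The group $\GG$ permutes the frames and is transitive on~$S$. Hence, for each~$i$, all vectors of~$S$ occur equally often as the $i$th entry of a frame. By \cref{lem:frames}, we have $|S|^3\ge q^{59}/4$, and so $|S|\ge q^{19}$. The fraction of frames that are not good is thus at most $3Cq^{10}/q^{19}\le1/2$.

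For $x\in\FF^{46}$ and a good frame $(s_1,s_2,s_3)$, let
\[
  K:=\{x,\ x+\pi(s_1),\ x+\pi(s_2),\ x+\pi(s_3)\}.
\]
By the first property in \cref{lem:frames}, $K$ is a $4$-clique. An ordering of~$K$ determines $x$ and the vectors $\pi(s_i)$, and these determine the good frame. Thus, each clique arises at most $24$ times, and we obtain at least $q^{46}\cdot(q^{59}/8)/24=q^{105}/192$ distinct cliques.

It remains to count the common neighbors of~$K$. Each has the form $x+\pi(s)$ with $s\in S$, and for each~$i$ there is $s_i'\in S$ with $\pi(s+s_i')=\pi(s_i)$. By \cref{lem:long}, there are at most $3Cq^{10}$ vectors~$s$ for which some pair $(s,s_i')$ is long. Suppose that none of the three pairs is long. Since $\pi(s_i)\ne0$, we have $s+s_i'\in S$. Since $s_i$ is not ambiguous, it follows that $s+s_i'=s_i$. Therefore, $s_i-s\in S$ and
\[
  0=(s_i-s)\times(s_i-s)=-2\,(s\times s_i)\qquad\text{for all }i\in\{1,2,3\}.
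\]
By the second property in \cref{lem:frames}, at most $56q^{10}$ vectors~$s$ satisfy these equations. Altogether, $K$ has at most $d$ common neighbors.
\end{proof}

Combining the host graph with the sampling lemma gives our main result.

\begin{theorem}\label{thm:main}
For every $c\ge5$, there are $c$-closed graphs on $n$ vertices with
\[
  \Omega\Big(n^{\frac{65}{36}-\frac{79}{36(c-3)}}\Big)
\]
maximal cliques of size four.
\end{theorem}

\begin{proof}
Let $\varepsilon:=36/(c-2)$ and $\theta:=q^{-\varepsilon}$. We apply \cref{lem:sampling} with $r=4$ and $N=q^{46}$ to the graph, the cliques, and the number~$d$ from \cref{lem:host}. For large~$q$, we have $\theta\le1/4$. Moreover, $4rN\theta^{c-2}=16q^{10}\le d$. The sampling probability is $p=q^{-10-\varepsilon}/(3C+56)$.

We obtain a $c$-closed graph with at most $4+4pN\le q^{36-\varepsilon}$ vertices. Its number of maximal cliques of size four is $\Omega(p^4q^{105})=\Omega(q^{65-4\varepsilon})$. Adding isolated vertices as in \cref{obs:sequence} yields graphs of every large order~$n$, with exponent
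\[
  \frac{65-4\varepsilon}{36-\varepsilon}=\frac{65c-274}{36(c-3)}=\frac{65}{36}-\frac{79}{36(c-3)}.\qedhere
\]
\end{proof}

Since $\eta_3\le7/4$ by~\eqref{eq:known}, we obtain the following.

\begin{corollary}
We have $\eta_c>7/4\ge\eta_3$ for $c\ge43$, and $\eta_c>9/5$ for $c\ge399$. Moreover, $\lim_{c\to\infty}\eta_c\ge65/36$.
\end{corollary}

\section{Small Closure}
\label{sec:small}

For small~$c$, the loss in \cref{lem:sampling} is too large. In this section, we give two constructions that need no sampling.

\subsection{A Construction for \texorpdfstring{$c=3$}{c=3}}

We label the edges of a complete tripartite graph such that the labels on a triangle sum to a quadratic function of the sum of its vertices. A labeling of this kind also appears in Goenka's construction~\cite{Goe26} of $K_{1,2,2}$-free graphs. The quadratic function that we use has the following property, which is a special case of results of Bluher~\cite{Blu04}.

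\begin{lemma}\label{lem:roots}
Let $b\in\FF_{q^3}$. The polynomial $X^{q+1}+X+b$ has $q+1$ roots in $\FF_{q^3}$ if $b=1$, and it has at most two roots in $\FF_{q^3}$ otherwise.
\end{lemma}

\begin{proof}
Let $b=1$. The polynomial has no common root with its derivative $X^q+1$, so it has $q+1$ distinct roots in the algebraic closure. Each root~$x$ satisfies $x^q=m(x)$, where $m(x):=-(x+1)/x$. The map~$m$ is defined over~$\FF_q$ and has order three. Hence, $x^{q^3}=x$.

Now, let $b\ne1$ and let $x\in\FF_{q^3}$ be a root. Write $x_i:=x^{q^i}$ and $b_i:=b^{q^i}$. Raising the equation to the powers $1$, $q$, and~$q^2$ gives
\[
  xx_1=-(x+b),\qquad x_1x_2+x_1+b_1=0,\qquad x_2(x+1)=-b_2 .
\]
We multiply the second equation by $x(x+1)$ and substitute the other two. This yields $b_2(x+b)-(x+b)(x+1)+b_1x(x+1)=0$, which is a quadratic equation for~$x$ with leading coefficient $b_1-1\ne0$.
\end{proof}

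\begin{theorem}
$F(n,3)=\Omega(n^{5/3})$.
\end{theorem}

\begin{proof}
Let $q$ be an odd prime and let $B(x,y):=x^qy+xy^q$ for $x,y\in\FF_{q^3}$. For $x\ne0$, the additive map $y\mapsto B(x,y)$ is injective. Indeed, a nonzero element~$y$ of its kernel satisfies $(y/x)^{q-1}=-1$, and raising this to the odd power $q^2+q+1$ gives $1=-1$.

Let $\kappa_0:=1$ and $\kappa_1:=\kappa_2:=0$, and define $\phi_i(x,y):=B(x,y)+x^{q+1}+x+\kappa_i$ for $i\in\mathbb{Z}_3$. With $f(x):=x^{q+1}+x+1$, we have
\begin{equation}\label{eq:triangle}
  \phi_0(x_0,x_1)+\phi_1(x_1,x_2)+\phi_2(x_2,x_0)=f(x_0+x_1+x_2).
\end{equation}
The vertices of our graph are the triples $(i,x,z)\in\mathbb{Z}_3\times\FF_{q^3}\times\FF_{q^3}$, and $i$ is the \emph{part} of the vertex. We join $(i,x,z)$ to $(i+1,y,z+\phi_i(x,y))$ for all $y\in\FF_{q^3}$.

We show that the graph is $3$-closed. First, consider distinct vertices $(i,x,z)$ and $(i,x',z')$ in the same part. If $x=x'$, they have no common neighbor. Otherwise, the second coordinate~$y$ of a common neighbor in a given part satisfies an equation $B(x-x',y)=a$, where $a$ does not depend on~$y$. So there is at most one common neighbor in each of the two other parts.

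Second, consider nonadjacent vertices $(i,x,z)$ and $(i+1,y,z')$, and let $\delta:=z+\phi_i(x,y)-z'\ne0$. A common neighbor lies in the third part and is determined by its second coordinate~$t$. By~\eqref{eq:triangle}, it satisfies $f(x+y+t)=\delta$. By \cref{lem:roots} with $b=1-\delta$, there are at most two such~$t$.

Finally, we count triangles. By~\eqref{eq:triangle}, every triple with $f(x_0+x_1+x_2)=0$ gives $q^3$ triangles. By \cref{lem:roots}, there are $q^6(q+1)$ such triples. The graph is tripartite, so all triangles are maximal cliques. Hence, it has $3q^6$ vertices and more than $q^{10}$ maximal cliques, and \cref{obs:sequence} applies.
\end{proof}

\subsection{A Construction for \texorpdfstring{$c=4$}{c=4}}

The \emph{commuting involution graph} of a group has the involutions as vertices, and two of them are adjacent if they commute; see, for example,~\cite{BBPR03}. We use this graph for the Ree group $H={}^2G_2(q)$, where now $q=3^{2m+1}\ge27$. We need the following facts~\cite{War66,Kle88}.

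\begin{description}
  \item[(H1)] We have $|H|=q^3(q^3+1)(q-1)$, and $H$ has $q^2(q^2-q+1)$ involutions.
  \item[(H2)] A Sylow $2$-subgroup is elementary abelian of order~$8$. Its normalizer has order~$168$.
  \item[(H3)] The centralizer of an element of prime order at least~$5$ is abelian.
  \item[(H4)] The normalizer of a subgroup of order~$3$ lies in a subgroup of order $q^3(q-1)$. This number is not divisible by~$4$.
\end{description}

\begin{theorem}
$F(n,4)=\Omega(n^{7/4})$.
\end{theorem}

\begin{proof}
We show that the commuting involution graph of~$H$ is $4$-closed. Let $u$ and~$u'$ be involutions that do not commute. They generate a nonabelian dihedral group, which is not a $2$-group by (H2). Hence, some power~$z$ of $uu'$ has odd prime order. The involution~$u$ inverts~$z$, and every common neighbor of $u$ and~$u'$ centralizes~$z$.

If $z$ has order~$3$, then $u$ and a common neighbor would generate a group of order~$4$ that normalizes $\langle z\rangle$. By (H4), there is thus no common neighbor. Otherwise, the common neighbors commute pairwise by (H3), so they generate an elementary abelian $2$-group~$Y$. This group centralizes $u$ and~$u'$. Since $u$ does not centralize~$u'$, we have $u\notin Y$. Hence, $\langle Y,u\rangle$ is a $2$-group of order $2|Y|$, and (H2) gives $|Y|\le4$. So there are at most three common neighbors.

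Pairwise commuting involutions generate a $2$-group. By (H2), the maximal cliques are therefore exactly the Sylow $2$-subgroups without the identity. Their number is $|H|/168=\Theta(q^7)$, and the graph has $\Theta(q^4)$ vertices by (H1). Consecutive admissible values of~$q$ differ by a factor of~$9$, so \cref{obs:sequence} applies.
\end{proof}

\section{Conclusion}

We have shown that the exponent~$3/2$ given by projective planes is not the answer to the question of Fox et al.\ for any $c\ge3$, and that the true exponent exceeds~$1.8$ for large~$c$. We have not closed the gap. For small closure, we now know that $5/3\le\eta_3\le7/4\le\eta_4\le15/8$. Is the upper bound tight for $c=3$?

The main remaining question is whether $\eta_c$ tends to~$2$, that is, whether the factor~$n^2$ in the bound $3^{(c-1)/3}n^2$ is necessary however the dependence on~$c$ is chosen. By \cref{lem:sampling}, further progress only requires a host graph with many cliques relative to the common neighborhoods of its nonadjacent pairs. Our host relies on an exceptional module, and we do not know an infinite family of hosts that continues it. If no better hosts exist, then $c$-closed graphs have $f(c)\cdot n^{2-\delta}$ maximal cliques for an absolute constant $\delta>0$, and our result shows that $\delta\le7/36$.

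\begin{thebibliography}{99}

\bibitem{BBPR03}
C.~Bates, D.~Bundy, S.~Perkins, and P.~Rowley.
Commuting involution graphs for symmetric groups.
\emph{J. Algebra}, 266(1):133--153, 2003.

\bibitem{BHJRS22}
B.~Behera, E.~Husi\'c, S.~Jain, T.~Roughgarden, and C.~Seshadhri.
FPT algorithms for finding near-cliques in $c$-closed graphs.
In \emph{Proc.\ ITCS}, 2022.

\bibitem{Blu04}
A.~W. Bluher.
On $x^{q+1}+ax+b$.
\emph{Finite Fields Appl.}, 10(3):285--305, 2004.

\bibitem{Bou02}
N.~Bourbaki.
\emph{Lie Groups and Lie Algebras, Chapters 4--6}.
Springer, 2002.

\bibitem{Car72}
R.~W. Carter.
\emph{Simple Groups of Lie Type}.
Wiley, 1972.

\bibitem{CMP08}
P.-E. Chaput, L.~Manivel, and N.~Perrin.
Quantum cohomology of minuscule homogeneous spaces.
\emph{Transform. Groups}, 13(1):47--89, 2008.

\bibitem{Coo95}
B.~N. Cooperstein.
The fifty-six-dimensional module for $E_7$. I. A four form for $E_7$.
\emph{J. Algebra}, 173(2):361--389, 1995.

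\bibitem{Eis95}
D.~Eisenbud.
\emph{Commutative Algebra with a View Toward Algebraic Geometry}.
Springer, 1995.

\bibitem{EHSS11}
E.~M. Eschen, C.~T. Ho\`ang, J.~P. Spinrad, and R.~Sritharan.
On graphs without a $C_4$ or a diamond.
\emph{Discrete Appl. Math.}, 159(7):581--587, 2011.

\bibitem{FRSWW20}
J.~Fox, T.~Roughgarden, C.~Seshadhri, F.~Wei, and N.~Wein.
Finding cliques in social networks: A new distribution-free model.
\emph{SIAM J. Comput.}, 49(2):448--464, 2020. arXiv:1804.07431.

\bibitem{Fre54}
H.~Freudenthal.
Beziehungen der $E_7$ und $E_8$ zur Oktavenebene. I.
\emph{Indag. Math.}, 16:218--230, 1954.

\bibitem{Goe26}
R.~Goenka.
On the number of triangles in $K_{1,2,2}$-free graphs.
arXiv:2611.35378, 2026.

\bibitem{KMRSS23}
L.~Kanesh, J.~Madathil, S.~Roy, A.~Sahu, and S.~Saurabh.
Further exploiting $c$-closure for FPT algorithms and kernels for domination problems.
\emph{SIAM J. Discrete Math.}, 37(4):2626--2669, 2023.

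\bibitem{Kle88}
P.~B. Kleidman.
The maximal subgroups of the Chevalley groups $G_2(q)$ with $q$ odd, the Ree groups ${}^2G_2(q)$, and their automorphism groups.
\emph{J. Algebra}, 117(1):30--71, 1988.

\bibitem{KKS20a}
T.~Koana, C.~Komusiewicz, and F.~Sommer.
Computing dense and sparse subgraphs of weakly closed graphs.
In \emph{Proc.\ ISAAC}, 2020. arXiv:2007.05630.

\bibitem{KKS21}
T.~Koana, C.~Komusiewicz, and F.~Sommer.
Essentially tight kernels for (weakly) closed graphs.
In \emph{Proc.\ ISAAC}, 2021. arXiv:2103.03914.

\bibitem{KKS22}
T.~Koana, C.~Komusiewicz, and F.~Sommer.
Exploiting $c$-closure in kernelization algorithms for graph problems.
\emph{SIAM J. Discrete Math.}, 36(4):2798--2821, 2022. arXiv:2005.03986.

\bibitem{LM01}
J.~M. Landsberg and L.~Manivel.
The projective geometry of Freudenthal's magic square.
\emph{J. Algebra}, 239(2):477--512, 2001.

\bibitem{LTTZ18}
P.-S. Loh, M.~Tait, C.~Timmons, and R.~M. Zhou.
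Induced Tur\'an numbers.
\emph{Combin. Probab. Comput.}, 27(2):274--288, 2018.

\bibitem{MV24}
D.~Mubayi and J.~Verstra\"ete.
A note on pseudorandom Ramsey graphs.
\emph{J. Eur. Math. Soc.}, 26(1):153--161, 2024.

\bibitem{Ste16}
R.~Steinberg.
\emph{Lectures on Chevalley Groups}.
American Mathematical Society, 2016.

\bibitem{War66}
H.~N. Ward.
On Ree's series of simple groups.
\emph{Trans. Amer. Math. Soc.}, 121:62--89, 1966.

\end{thebibliography}

\end{document}
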